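\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\allowdisplaybreaks

\begin{document}

\title[Classification for critical quasilinear Hartree equations]{Classification of finite-energy solutions of critical quasilinear Hartree equations in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive finite-energy solutions of
\[
-\Delta_pu=\big(|x|^{-\sigma}*u^{q}\big)u^{q-1}\quad\text{in }\R^N,
\qquad q=\frac{p(2N-\sigma)}{2(N-p)},
\]
for all $N\ge2$, $1<p<N$ and $0<\sigma<N$. Up to translations and dilations there is exactly one. It is radial and decreasing, and it is the extremal of the associated nonlocal Sobolev inequality. We also find its exact leading term at infinity in each of the three decay phases. For $p\ne2$, earlier work gave symmetry and decay rates when $q>1$, but not uniqueness. The proof combines continuous Steiner symmetrization, a Pohozaev obstruction which orders the logarithmic slopes of any two radial solutions, and, when $q<1$ and $\sigma>N-2$, a nondegeneracy theorem and a deformation of the kernel.
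\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and the classification problem}

Let $N\ge2$, $1<p<N$ and $0<\sigma<N$, and put $p^*:=\frac{Np}{N-p}$ and $q:=\frac{p(2N-\sigma)}{2(N-p)}$. We consider
\begin{equation}\label{eq:main}
-\Delta_pu=W[u]\,u^{q-1}\quad\text{in }\R^N,\qquad W[u]:=|x|^{-\sigma}*u^q .
\end{equation}
A \emph{positive finite-energy solution} is a function $u\in D^{1,p}(\R^N)=\{u\in L^{p^*}:\nabla u\in L^p\}$ such that $u>0$ a.e., $W[u]u^{q-1}\in L^1_{\rm loc}$, and \eqref{eq:main} holds in distributions. Translations and the dilations $u\mapsto\lambda^{(N-p)/p}u(\lambda\,\cdot)$ preserve this class. The equation comes from the inequality
\begin{equation}\label{eq:ineq}
\cD(u):=D(|u|^q,|u|^q)\le\mathcal S\,\|\nabla u\|_p^{2q},
\qquad D(f,g):=\iint\frac{f(x)g(y)}{|x-y|^{\sigma}}\,dx\,dy,
\end{equation}
where $\mathcal S$ denotes the best constant.

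For the local equation $-\Delta_pu=u^{p^*-1}$, positive finite-energy solutions were classified in \cite{DMMS,Vetois,Sciunzi}. For \eqref{eq:main} with $p=2$, the classification is due to Du and Yang \cite{DuYang}, Guo, Hu, Peng and Shuai \cite{GHPS}, and Le \cite{Le2020}. For general $p$, Dai, Li and Liu \cite{DLL} proved radial symmetry and two-sided decay estimates when $\sigma\le2p$, that is, $q\ge p$. Le \cite{Le2026} then treated $2p<\sigma<N$ under the assumption $q>1$. He proved radial symmetry and discovered three decay phases, with two-sided bounds in the first two and the exact coefficient in the third.

Two questions remained. The first concerns the range $q\le1$, which is nonempty whenever $p<2N/(N+2)$. The second is whether the radial solution is unique up to dilation. To our knowledge this had not been proved for any $p\neq2$, even among extremals of \eqref{eq:ineq}.

\subsection{Why the remaining questions are different}

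The regularity and moving-plane arguments of \cite{Le2026} use that $t\mapsto t^{q-1}$ is locally bounded and increasing on $[0,\infty)$. Both properties fail for $q<1$. As for uniqueness, when $p\ne2$ there is no Kelvin invariance, and the radial equation is in general still nonlocal, so that shooting is not available.

The closest uniqueness results concern the semilinear Choquard equation $-\Delta Q+Q=(|x|^{-\sigma}*Q^s)Q^{s-1}$ with subcritical $s$. Fan, Li and Zhang \cite{FLZ} treat $s\ge2$, using a positive covariance inequality for indicators of balls. Xia, Zhang and Zhang \cite{XZZ} treat $\sigma=N-2$, and $\sigma<N-2$ with $s\ge2$, using the log-concavity of the radial Riesz kernel. Gu and Yang \cite{GuYang} use logarithmic derivatives to prove uniqueness for a critical semilinear equation with a Hardy term and $\sigma=N-2$. The analogue of $s\ge2$ in our problem is $q\ge p$. We must also handle $q<p$, and kernels with $\sigma>N-2$, which are not log-concave.

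We keep the notation of \cite{Le2026} for the exponents:
\begin{gather*}
\gamma_e:=\frac{N-p}{p},\qquad \gamma_h:=\frac{N-p}{p-1},\qquad
\gamma_*:=\frac{\sigma-p}{p-q}\quad(\text{if }q<p),\\
\Lambda:=\sigma+(q-1)\gamma_h-N=\frac{\sigma(p-2)+2p}{2(p-1)},\qquad
h(\xi):=\xi^{p-1}\big(N-p-(p-1)\xi\big).
\end{gather*}

\subsection{Main results}

\begin{theorem}[Classification and exact far field]\label{thm:main}
Let $N\ge2$, $1<p<N$ and $0<\sigma<N$. There is a positive function $U\in C^1([0,\infty))$, with $U(0)=1$ and $U'<0$ on $(0,\infty)$, such that the positive finite-energy solutions of \eqref{eq:main} are precisely
\[
u(x)=\lambda^{\gamma_e}U(\lambda|x-x_0|),\qquad\lambda>0,\quad x_0\in\R^N .
\]
Put $m_0:=\int_{\R^N}U^q$, which is finite if $\Lambda\le0$. As $r\to\infty$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Lambda>0$, then $-rU'/U\to\gamma_h$ and
\[
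r^{\gamma_h}U(r)\to\frac1{\gamma_h}\Big(\frac1{|S^{N-1}|}\int_{\R^N}W[U]U^{q-1}\Big)^{1/(p-1)}\in(0,\infty).
\]
\item If $\Lambda=0$, then $-rU'/U\to\gamma_h$ and
\[
r^{\gamma_h}(\log r)^{-1/(p-q)}U(r)\to\Big(\frac{(p-q)m_0}{(p-1)\gamma_h^{p-1}}\Big)^{1/(p-q)}.
\]
\item If $\Lambda<0$, then $-rU'/U\to\gamma_*$ and $r^{\gamma_*}U(r)\to(m_0/h(\gamma_*))^{1/(p-q)}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{Le2026}. It adds uniqueness, removes the hypothesis $q>1$, and replaces the two-sided bounds in (i) and (ii) by limits. The proof does not use the results of \cite{DLL,Le2026}.

\begin{corollary}[Extremals]\label{cor:ext}
One has $\mathcal S=\|\nabla U\|_p^{p-2q}$. Equality holds in \eqref{eq:ineq} if and only if $u=c\,U(\lambda|\cdot-x_0|)$ with $c\in\R$, $\lambda>0$ and $x_0\in\R^N$.
\end{corollary}

As in \cite{DLL,Le2026}, finite energy is assumed throughout. Zhang \cite{Zhang} has removed this assumption for the local equation. We do not obtain the corresponding statement for \eqref{eq:main}.

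\subsection{Proof strategy and organization}

Section \ref{sec:reg} proves $|\nabla u|\le Cu$, starting from a truncation argument of Br\'ezis--Kato type \cite{BK}. This bound is all that is needed in Section \ref{sec:sym} to obtain symmetry from a variant of Brock's continuous Steiner symmetrization \cite{Brock}. The idea of using the first-order gain of the interaction energy is due to Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. Section \ref{sec:radial} proves existence and an obstruction of Pohozaev--Kazdan--Warner type.

In Section \ref{sec:order} we apply this obstruction to the function whose logarithmic slope is the maximum of the slopes of two solutions. This gives uniqueness if $q\ge1$ or $\sigma\le N-2$. Section \ref{sec:hard} treats the remaining range by nondegeneracy and continuation, a scheme familiar from Frank and Lenzmann \cite{FL}. The main point there is that the linearized Hartree term has a positive kernel once each function is replaced by its deviation from its running mean. Section \ref{sec:far} computes the far field.

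We write $f\simeq g$ if $f/g$ lies between two positive constants.

\section{Preliminaries}

\subsection{The exponents}

Put $\alpha:=N-\sigma$ and $\kappa:=p-q$. Direct computation gives
\begin{equation}\label{eq:exp}
q\gamma_e=N-\frac\sigma2,\qquad \kappa\gamma_e=\frac\sigma2-p,\qquad (q-\kappa)\gamma_e=\alpha+p,\qquad q<p^*<2q .
\end{equation}
In particular $q-\kappa=2q-p>0$. If $\kappa>0$, then
\begin{equation}\label{eq:exp2}
\gamma_*=\gamma_e+\frac{\sigma}{2\kappa},\qquad q\gamma_*>N,\qquad\Lambda=\kappa(\gamma_*-\gamma_h).
\end{equation}
If $q\le1$, then $\kappa>0$ and $\Lambda<0$. Finally $h'(\xi)=p(p-1)\xi^{p-2}(\gamma_e-\xi)$, so $h$ is maximal at $\gamma_e$.

\subsection{Imported tools}

Besides the Sobolev, Hardy, P\'olya--Szeg\H o and Riesz rearrangement inequalities, we use the following facts. Here $\epsilon_0=\epsilon_0(N,p)>0$ is small.
\begin{enumerate}[label=\textup{(T\arabic*)}]
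\item (Hardy--Littlewood--Sobolev \cite{LiebLoss}.) $D(f,g)\le C\|f\|_a\|g\|_b$ if $1<a,b<\infty$ and $\frac1a+\frac1b=2-\frac\sigma N=\frac{2q}{p^*}$. In particular $W[u]\in L^{2N/\sigma}$ for $0\le u\in L^{p^*}$.
\item (\cite{Trudinger}.) If $u\ge0$ and $-\Delta_pu\ge0$ weakly in $\R^N$, then $\|u\|_{L^{\epsilon_0}(B_R(x))}\le C_R\inf_{B_R(x)}u$.
\item (\cite{Serrin,Trudinger}.) If $z\ge0$, $-\Delta_pz\le Vz^{p-1}$ weakly in $B_2$ and $\|V\|_{L^N(B_2)}\le M$, then $\sup_{B_1}z\le C_M\|z\|_{L^{\epsilon_0}(B_2)}$.
\item (\cite{DiBenedetto,Tolksdorf}.) If $u\in W^{1,p}(B_1)$ and $u$, $\Delta_pu$ are bounded, then $u\in C^1(B_1)$ and $|\nabla u(0)|\le C\big(\|u\|_\infty+\|\Delta_pu\|_\infty^{1/(p-1)}\big)$.
\item (\cite{BBM,Brezis}.) For $f\in L^1_{\rm loc}(\R^N)$, the quantity $\epsilon^{-N-p}\iint_{|x-y|<\epsilon}|f(x)-f(y)|^p$ tends to $c_{N,p}\|\nabla f\|_p^p$ as $\epsilon\to0$. The limit is $+\infty$ if $\nabla f\notin L^p$.
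\end{enumerate}

\subsection{The radial kernel}

For $r\ne s$ let $z=\min\{r/s,s/r\}$. The classical formula for the spherical mean of the Riesz kernel is
\begin{equation}\label{eq:hyp}
K(r,s):=\int_{S^{N-1}}\frac{d\omega}{|re_1-s\omega|^{\sigma}}
=K_0(r,s)\sum_{j\ge0}\frac{(\sigma/2)_j(1-\alpha/2)_j}{(N/2)_j\,j!}\,z^{2j},
\end{equation}
where $K_0(r,s):=|S^{N-1}|\max\{r,s\}^{-\sigma}$. Put
\[
K_\theta:=\theta K+(1-\theta)K_0,\qquad
Ig(r)=I_\theta g(r):=\int_0^\infty K_\theta(r,s)g(s)s^{N-1}ds,\qquad
k(t):=e^{\sigma t/2}K_\theta(e^t,1).
\]
We allow any $\theta\in[0,1]$ if $\alpha<2$, and take $\theta=1$ if $\alpha\ge2$. The value $\theta=1$ corresponds to \eqref{eq:main}. The function $k$ is positive, even and integrable. Let $\cC:=C([0,\infty])$ with the supremum norm, and $\cC_b:=(1+r)^{-b}\cC$ with the induced norm.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[label=\textup{(\alph*)}]
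\item If $\alpha\ge2$ or $\theta=0$, then $k$ is log-concave.
\item If $\alpha<2$, then $k(t)=\sum_{j\ge0}b_je^{-(\sigma/2+2j)|t|}$ with $b_0>0$ and $b_j\ge0$. Moreover $K_\theta(r,s)$ is nondecreasing in $r<s$, and $r^\sigma K_\theta(r,s)$ is nonincreasing in $r>s$.
\item Let $g\ge0$ be nonincreasing and nonzero, with $Ig$ finite on $(0,\infty)$. Then $Ig$ is strictly decreasing, and its derivative at $r>0$ is negative whenever it exists. Moreover $Ig\simeq I_0g$, with constants depending only on $N,\sigma$.
\item If $b>N$, then $I:\cC_b\to\cC_\sigma$ is compact, and $r^\sigma Ig(r)\to\int_{\R^N}g(|x|)\,dx$ as $r\to\infty$ for $g\in\cC_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $\theta=0$ is clear. For $\theta=1$, Euler's integral for the hypergeometric series \eqref{eq:hyp} gives $k(t)=C\int_\R\beta(s)\beta(s+t)\,ds$ with $\beta(s)=e^{-\sigma s/2}(1-e^{-2s})^{\alpha/2-1}\one_{\{s>0\}}$. If $\alpha\ge2$, then $\beta$ is log-concave, and convolution preserves log-concavity.

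(b) This is read off from \eqref{eq:hyp}.

(c) We have $(I_0g)'=-\sigma|S^{N-1}|r^{-\sigma-1}\int_0^rgs^{N-1}ds<0$. For $r<r'$ let $\bar y$ be the reflection of $y$ in $\{2y_1=r+r'\}$. Then
\[
I_1g(r)-I_1g(r')=\int_{2y_1<r+r'}\big(|re_1-y|^{-\sigma}-|r'e_1-y|^{-\sigma}\big)\big(g(|y|)-g(|\bar y|)\big)\,dy>0,
\]
and both factors are nonnegative. Dividing by $r'-r$ and using Fatou's lemma gives the sign of the derivative. Next, $K\ge cK_0$ everywhere, and $K\le CK_0$ unless $r/2<s<2r$. That region contributes at most $Cg(r/2)r^\alpha\le CI_0g(r)$.

(d) Split the integral at $s=r/2$. The part $s>r/2$ is $O(r^{N-b-\sigma})$, and dominated convergence applies to the rest. Hence the stated limit is uniform on the unit ball of $\cC_b$. Local equicontinuity follows from the local integrability of the kernel, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

We shall use the following elementary rule without comment. If $f_1,f_2>0$ and $f_1/f_2$ is nonincreasing, then so is $\int_0^rf_1/\int_0^rf_2$, and this ratio is nonconstant, or strictly decreasing, if $f_1/f_2$ is. Part (i) of the next lemma is the basic composition argument of total positivity \cite{Karlin}; compare \cite{XZZ}.

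\begin{lemma}[Monotone ratios]\label{lem:ratio}
Let $g_1,g_2$ be positive, bounded and nonincreasing, with finite potentials $W_i=Ig_i$. Suppose that $g_1/g_2$ is nonincreasing and nonconstant.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k$ is log-concave, then $W_1/W_2$ is strictly decreasing.
\item If $\alpha<2$, then $I(g_2\one_{(0,R)})/W_2$ is strictly decreasing on $(0,R)$ for every $R>0$. If also $r^\sigma W_2$ is strictly increasing, then $W_1/W_2$ is strictly decreasing.
\item If $\theta=1$, then $\int_0^rs^{N-1}W_1\,ds\big/\int_0^rs^{N-1}W_2\,ds$ is strictly decreasing, for every $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $G_i(t)=e^{(N-\sigma/2)t}g_i(e^t)$ and $w_i(t)=e^{\sigma t/2}W_i(e^t)=(k*G_i)(t)$. For $t<t'$, the difference $w_1(t)w_2(t')-w_1(t')w_2(t)$ equals
\[
\iint_{s<s'}\big[k(t-s)k(t'-s')-k(t-s')k(t'-s)\big]\big[G_1(s)G_2(s')-G_1(s')G_2(s)\big]\,ds\,ds'.
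\]
Both brackets are nonnegative, and both are positive when $-s$ and $s'$ are large.

(ii) Let $W_{\rm in}=I(g_2\one_{(0,R)})$. By Lemma \ref{lem:kernel}(b),(c), on $(0,R)$ the function $W_{\rm in}$ is strictly decreasing and $W_2-W_{\rm in}$ is positive and nondecreasing. This proves the first claim. On $(R,\infty)$ the function $r^\sigma W_{\rm in}$ is nonincreasing. So under the extra hypothesis $W_{\rm in}/W_2$ is strictly decreasing on $(0,\infty)$. Now apply the layer-cake formula to $g_1/g_2$.

(iii) For $\alpha\ge2$ use (i). For $\alpha<2$ put $g_i^\sharp(r):=\int_0^1\lambda^{N+\alpha-1}g_i(\lambda r)\,d\lambda$. These functions satisfy the hypotheses of the lemma, and by homogeneity $Ig_i^\sharp=r^{-N}\int_0^rs^{N-1}W_i\,ds$. The substitution $s\mapsto1/s$ gives
\[
r^\sigma Ig_2^\sharp(r)=Ig^*(1/r),\qquad g^*(s):=s^{-N-\alpha}g_2^\sharp(1/s)=\int_0^{1/s}\rho^{N+\alpha-1}g_2(\rho)\,d\rho .
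\]
Since $g^*$ is decreasing, $r^\sigma Ig_2^\sharp$ is strictly increasing by Lemma \ref{lem:kernel}(c). Thus (ii) applies to $g_1^\sharp,g_2^\sharp$.
\end{proof}

\section{Boundedness and a logarithmic gradient bound}\label{sec:reg}

\begin{theorem}\label{thm:reg}
Every positive finite-energy solution $u$ is bounded, of class $C^1$ and everywhere positive. It tends to zero at infinity and satisfies $|\nabla u|\le Cu$ in $\R^N$.
\end{theorem}

\begin{proof}
Write $W=W[u]$ and $V=Wu^{-\kappa}$, so that $-\Delta_pu=Vu^{p-1}$. Testing with $|\varphi|$ gives $\int Wu^{q-1}|\varphi|\le C\|\nabla\varphi\|_p$ for $\varphi\in C_c^\infty$. By density, every $\varphi\in D^{1,p}$ is an admissible test function.

\emph{Step 1: higher integrability.} Fix $\beta>0$ and put $\ell=\min\{u,L\}$ and $z=u\ell^\beta$. Let $M>1$ and $E=\{u>M\}$. Testing with $u\ell^{p\beta}$ and using Sobolev's inequality, we get
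\begin{equation}\label{eq:BK}
c_\beta\|z\|_{p^*}^p\le M^{p\beta}\cD(u)+\int_EWu^q\ell^{p\beta}.
\end{equation}
If $\kappa\le0$, then $V\in L^{N/p}$ by (T1) and H\"older's inequality. The last integral is at most $\|V\|_{L^{N/p}(E)}\|z\|_{p^*}^p$, and it is absorbed for large $M$.

If $\kappa>0$, let $E'=\{u>M'\}$. The potential of $u^q\one_{\{u\le M'\}}$ is bounded, so it contributes at most $C(M')|E|^{p/N}\|z\|_{p^*}^p$ to that integral. For the rest, put $\vartheta=1/(1+\beta)$, so that $\ell\le z^\vartheta$. Distinguishing $u(x)\ge L$ from $u(x)<L$, we have
\[
u(x)^\kappa\ell(y)^{\beta\kappa}\le z(x)^\kappa+z(x)^{\vartheta\kappa}z(y)^{(1-\vartheta)\kappa}.
\]
Since $u^q=u^{2q-p}u^\kappa$ and $u^q\ell^{p\beta}=z^q\ell^{\beta\kappa}$, it follows from (T1) that
\begin{align*}
D(u^q\one_{E'},u^q\ell^{p\beta})
&\le D(u^{2q-p}\one_{E'}z^\kappa,z^q)+D(u^{2q-p}\one_{E'}z^{\vartheta\kappa},z^{p-\vartheta\kappa})\\
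&\le C\|u\|_{L^{p^*}(E')}^{2q-p}\|z\|_{p^*}^p .
\end{align*}
Choosing first $M'$ and then $M$ large, independently of $L$, we again absorb the integral in \eqref{eq:BK}.

Letting $L\to\infty$ gives $u\in L^s$ for all $p^*\le s<\infty$. Splitting the kernel at $|x|=1$, we see that $W$ is bounded and continuous.

\emph{Step 2: boundedness and decay.} For $\delta>0$ the function $u_\delta=\max\{u,\delta\}$ satisfies
\begin{equation}\label{eq:sub}
-\Delta_pu_\delta\le V\one_{\{u>\delta\}}u_\delta^{p-1},
\end{equation}
and $V\one_{\{u>\delta\}}\in L^N(\R^N)$ by Step 1. So $u$ is bounded by (T3). The $L^N(B_2(x))$ norm of this potential is at most $1$ for large $|x|$. Hence $\limsup_{|x|\to\infty}u\le C\delta$ with $C$ independent of $\delta$, and $u\to0$. By (T2), $u$ is locally bounded below. Thus $\Delta_pu$ is locally bounded, and $u\in C^1$ by (T4).

\emph{Step 3: a uniform Harnack inequality.} Put $i(x)=\inf_{B_1(x)}u$ and $S(x)=\sup_{B_1(x)}u$. By (T4) it suffices to prove that $S\le Ci$ and that $V$ is bounded. If $\kappa\le0$, then $V$ is bounded, and $S\le Ci$ follows from (T2) and (T3).

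Let $\kappa>0$. Testing with $\varphi^pu^{1-p}$ for a cut-off $\varphi$ gives $\int V\varphi^p\le\int|\nabla\varphi|^p$. By Jensen's inequality and (T2), $\int_{B_1(x)}u^{-\kappa}\ge c\,i(x)^{-\kappa}$. Hence $\inf_{B_1(x)}W\le Ci(x)^\kappa$. Splitting the convolution at $\partial B_4(x)$, we obtain
\begin{equation}\label{eq:supW}
\sup_{B_2(x)}W\le Ci(x)^\kappa+C\sup_{B_4(x)}u^q .
\end{equation}
Take $\delta^\kappa=\sup_{B_2(x)}W$. Then the potential in \eqref{eq:sub} is at most $1$ in $B_2(x)$, and (T2), (T3) and \eqref{eq:supW} give
\[
S(x)\le C\big(i(x)+\delta\big)\le Ci(x)+C\sup_{B_4(x)}u^{q/\kappa}.
\]
For $\epsilon>0$ let $T_\epsilon=\sup S/(i+\epsilon)<\infty$. By (T2), $i(y)\le Ci(x)$ for $|x-y|\le4$, so $\sup_{B_4(x)}u\le CT_\epsilon(i(x)+\epsilon)$. Since $q/\kappa>1$ and $u\to0$, we get $S\le Ci+\frac12T_\epsilon(i+\epsilon)$ outside a ball independent of $\epsilon$. Inside that ball $S/i$ is bounded. Hence $T_\epsilon\le C$, and $S\le Ci$. Now \eqref{eq:supW} gives $W\le Cu^\kappa$, so $V$ is bounded.
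\end{proof}

\section{Radial symmetry}\label{sec:sym}

\begin{theorem}\label{thm:sym}
Every positive finite-energy solution is radially symmetric about some point.
\end{theorem}

\begin{proof}
\emph{Step 1: a flow of sets.} Let $E\subset\R$ be a finite union of bounded open intervals with disjoint closures. Move each interval rigidly, its center obeying $dc/d\tau=-\tanh c$. When intervals touch, merge them and continue. This defines sets $E^\tau$ with $|E^\tau|=|E|$, whose endpoints move with speed at most $1$.

Let $j\ge0$ be bounded, even and nonincreasing on $(0,\infty)$, and put $\langle E,F\rangle_j=\int_E\int_Fj(s-t)\,ds\,dt$. For intervals $J,J'$ with centers $c,c'$ we have $\langle J,J'\rangle_j=\Phi(|c-c'|)$, where $\Phi=j*\one_{J-c}*\one_{J'-c'}$ is nonincreasing on $(0,\infty)$. The distance $|c-c'|$ decreases at the rate $|\tanh c-\tanh c'|$. Summing over pairs of intervals between the merging times, we find that
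\begin{equation}\label{eq:twoset}
\tau\mapsto\langle E^\tau,F^\tau\rangle_j\quad\text{is nondecreasing.}
\end{equation}
If $j$ is smooth and $j'<0$ on $(0,\infty)$, then $\Phi'<0$ on $(0,\infty)$. In that case the derivative in \eqref{eq:twoset} at $\tau=0$ is positive, unless every interval of $E$ is concentric with every interval of $F$. Letting $j$ run through an approximate identity gives $|E^\tau\cap F^\tau|\ge|E\cap F|$. So the flow is an $L^1$ contraction, and it preserves inclusions up to null sets.

\emph{Step 2: the deformation of $u$.} Write $x=(s,x')$ and $E(x',a)=\{s:u(s,x')>a\}$. For each $x'$, almost every $a>0$ is a regular value of $u(\cdot,x')$. For such $a$ the set $E(x',a)$ is as in Step 1, and it depends continuously on $(x',a)$ in $L^1$. Define
\[
u^\tau(s,x'):=\int_0^\infty\one_{E(x',a)^\tau}(s)\,da .
\]
By Step 1, the sets $E(x',a)^\tau$ are the superlevel sets of $u^\tau(\cdot,x')$ up to null sets. The speed bound places $u^\tau(s,x')$ between the minimum and the maximum of $u(\cdot,x')$ on $[s-\tau,s+\tau]$. Theorem \ref{thm:reg} therefore gives
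\begin{equation}\label{eq:close}
|u^\tau-u|\le C\tau u\qquad(0\le\tau\le1).
\end{equation}
The layer-cake formula shows that $\iint_{|x-y|<\epsilon}|u(x)-u(y)|^p$ equals
\[
2p(p-1)\iint_{0<a<b}(b-a)^{p-2}\Big(|B_\epsilon|\,|\{u>b\}|-\int_{\{u>b\}}\int_{\{u>a\}}\one_{B_\epsilon}(x-y)\,dy\,dx\Big)\,da\,db .
\]
By \eqref{eq:twoset}, applied on each pair of lines, this does not increase when $u$ is replaced by $u^\tau$. Hence $u^\tau\in D^{1,p}$ and $\|\nabla u^\tau\|_p\le\|\nabla u\|_p$ by (T5).

\emph{Step 3: conclusion.} Convexity and the equation give
\[
0\ge\tfrac1p\big(\|\nabla u^\tau\|_p^p-\|\nabla u\|_p^p\big)\ge\int W[u]u^{q-1}(u^\tau-u).
\]
By \eqref{eq:close} and Taylor's formula,
\[
\cD(u^\tau)-\cD(u)=2q\int W[u]u^{q-1}(u^\tau-u)+O(\tau^2)\le C\tau^2 .
\]
On the other hand, with $j(s)=(s^2+|x'-y'|^2)^{-\sigma/2}$,
\[
\cD(u^\tau)=\int\big\langle E(x',a)^\tau,E(y',b)^\tau\big\rangle_j\,d(a^q)\,d(b^q)\,dx'\,dy' .
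\]
By \eqref{eq:twoset} and Fatou's lemma, the derivative of the integrand at $\tau=0$ vanishes almost everywhere. By Step 1 there is $c\in\R$ such that almost every nonempty $E(x',a)$ is an interval centered at $c$. So $u$ is symmetric about $\{x_1=c\}$.

The same holds in every direction. After a translation, $u$ is even in each coordinate, so $u(-x)=u(x)$. If $\{x\cdot e=c\}$ is a plane of symmetry, then so is $\{x\cdot e=-c\}$. Since $u$ is not periodic, $c=0$. Thus $u$ is radial.
\end{proof}

\section{Radial profiles}\label{sec:radial}

\subsection{Logarithmic variables and a Pohozaev obstruction}

Call a positive $u\in C^1([0,\infty))$ \emph{admissible} if $u(|\cdot|)\in L^{p^*}(\R^N)$ and its slope
\[
X:=-ru'/u
\]
is positive, bounded and locally Lipschitz on $(0,\infty)$. We regard functions of $r$ also as functions of $t=\log r$. A prime denotes $d/dr$ and a dot denotes $d/dt$. Put
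\begin{gather*}
W:=Iu^q,\qquad v:=r^{\gamma_e}u,\qquad G:=v^q,\qquad w:=r^{\sigma/2}W=k*G,\qquad f_0:=\dot v/v=\gamma_e-X,\\
\phi:=r^{N-1}|u'|^{p-1}=r^{N-p}(uX)^{p-1},\qquad \tilde\phi(r):=\int_0^rs^{N-1}Wu^{q-1}\,ds,\\
H:=\tfrac1pv^ph(X)=u\phi\big(\gamma_e-\tfrac{p-1}pX\big).
\end{gather*}
The arguments of $X,v,G,w,H$ are always values of $t$. Since $v\in L^{p^*}(\R)$ and $|\dot v|\le Cv$, the functions $v$, $u\phi$ and $H$ vanish at $t=\pm\infty$. Also $G\in H^1(\R)$ and $w\in C^1(\R)$. Differentiation gives, almost everywhere,
\begin{equation}\label{eq:ident}
X^{p-1}\dot\phi/\phi=(p-1)X^{p-2}\dot X+h(X),\qquad \dot H=uf_0\dot\phi .
\end{equation}

\begin{lemma}[Pohozaev obstruction]\label{lem:KW}
If $u$ is admissible and $m:=\tilde\phi/\phi$ is bounded and monotone, then $m$ is constant.
\end{lemma}

\begin{proof}
Since $k$ is even and integrable, $\int_0^\infty uf_0\tilde\phi'\,dr=\frac1q\int_\R(k*G)\dot G\,dt=0$. By \eqref{eq:ident},
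\[
uf_0\tilde\phi'=mH'+u\phi f_0m'=(mH)'-\tfrac1pu\phi Xm' .
\]
Hence $\int_0^\infty u\phi Xm'\,dr=0$. As $m$ is monotone and locally Lipschitz, it is constant.
\end{proof}

A \emph{profile} for $K_\theta$ is a positive decreasing $u\in C^1([0,\infty))$ with $u(|\cdot|)\in L^{p^*}$ and $\phi=\tilde\phi$. Whenever $\phi$ is strictly increasing and $u(\infty)=0$,
\begin{equation}\label{eq:Xbound}
u(r)=\int_r^\infty\big(s^{1-N}\phi(s)\big)^{1/(p-1)}ds>\frac{r|u'(r)|}{\gamma_h},\qquad\text{that is,}\qquad 0<X<\gamma_h .
\end{equation}
So profiles are admissible. By Theorems \ref{thm:reg} and \ref{thm:sym}, every positive finite-energy solution is, after a translation, a profile for $K_1$. Dilations act on $v$, $w$ and $X$ as translations in $t$. For a profile, \eqref{eq:ident} becomes
\begin{equation}\label{eq:ric}
(p-1)X^{p-2}\dot X+h(X)=X^{p-1}\dot\phi/\phi=r^pWu^{-\kappa}=wv^{-\kappa},\qquad q\dot H=w\dot G .
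\end{equation}
In particular $X\in C^2(\R)$. As $r\to0$ we have $\dot\phi/\phi\to N$, and therefore
\begin{equation}\label{eq:origin}
r^{-p}X^{p-1}\to\frac{W(0)u(0)^{-\kappa}}N,\qquad \frac{\dot X}X\to\frac p{p-1}.
\end{equation}

\subsection{Existence}

The next proof is a one-dimensional version of the concentration-compactness argument of Lions \cite{Lions}.

\begin{proposition}\label{prop:exist}
Inequality \eqref{eq:ineq} has a nonzero extremal. Every nonzero nonnegative extremal is a multiple of a positive finite-energy solution.
\end{proposition}

\begin{proof}
By rearrangement it suffices to consider radial $u\ge0$. In terms of $v$, we have $\|\nabla u\|_p^p=\mathcal E(v):=|S^{N-1}|\int|\dot v-\gamma_ev|^pdt$ and $\cD(u)=\mathcal Q(v):=|S^{N-1}|\int v^q(k*v^q)\,dt$. By Hardy's inequality, $\mathcal E^{1/p}$ is an equivalent norm on $W^{1,p}(\R)$.

Let $\mathcal E(v_j)=1$ and $\mathcal Q(v_j)\to\mathcal S$. Since $\mathcal Q(v_j)\le C\|v_j\|_\infty^{2q-p}\|v_j\|_p^p$, after translations a subsequence converges weakly and locally uniformly to some $v\ne0$. Let $0\le\xi\le1$ equal $1$ on $[-R,R]$ and $0$ outside $[-2R,2R]$, with $|\dot\xi|\le1/R$. As $j\to\infty$ and then $R\to\infty$, the function $v_j^q-v^q-((1-\xi)v_j)^q$ tends to $0$ in $L^2$, and
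\[
\mathcal Q(v_j)=\mathcal Q(v)+\mathcal Q((1-\xi)v_j)+o(1),\qquad \mathcal E(\xi v_j)+\mathcal E((1-\xi)v_j)\le1+o(1).
\]
By lower semicontinuity,
\[
\mathcal S\le\mathcal Q(v)+\mathcal S(1-\mathcal E(v))^{2q/p}\le\mathcal S\big(\mathcal E(v)^{2q/p}+(1-\mathcal E(v))^{2q/p}\big).
\]
As $2q>p$, this forces $\mathcal E(v)=1$ and $\mathcal Q(v)=\mathcal S$.

Now let $u\ge0$ be any nonzero extremal. For $0\le\varphi\in C_c^\infty$ and $\epsilon>0$ we have $\cD(u+\epsilon\varphi)\ge\cD(u)$, hence $\|\nabla(u+\epsilon\varphi)\|_p\ge\|\nabla u\|_p$. Thus $-\Delta_pu\ge0$, and $u$ is locally bounded below by (T2). We may therefore differentiate $\cD$ in every direction of $C_c^\infty$, even if $q\le1$. This gives \eqref{eq:main} up to a positive factor, which is removed by multiplying $u$ by a constant.
\end{proof}

\section{Uniqueness for \texorpdfstring{$q\ge1$ or $\sigma\le N-2$}{q at least 1 or sigma at most N-2}}\label{sec:order}

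\begin{theorem}\label{thm:order}
Assume that $k$ is log-concave, or that $\theta=1$ and $q\ge1$. Then any two profiles are dilates of each other, and the slope of a profile is nondecreasing.
\end{theorem}

\begin{lemma}[Slopes do not cross]\label{lem:cross}
Under these assumptions, the slopes of two profiles $u_1,u_2$ satisfy $X_1\le X_2$ on $\R$ or $X_1\ge X_2$ on $\R$.
\end{lemma}

\begin{proof}
Suppose not, and define
\[
X:=\max\{X_1,X_2\},\qquad u(r):=\exp\Big(-\int_{-\infty}^{\log r}X\,dt\Big).
\]
For $i=1,2$ the ratio $u/u_i$ is nonincreasing and nonconstant. Hence $u$ is admissible, and Lemma \ref{lem:ratio} applies to the pair $u^q,u_i^q$. Quantities without index refer to $u$. On the set $\{X=X_i\}$ we have $\dot X=\dot X_i$ a.e., so by \eqref{eq:ident}
\begin{equation}\label{eq:glue}
\phi=(u/u_i)^{p-1}\phi_i,\qquad\phi'/\phi=\phi_i'/\phi_i\qquad\text{a.e. on }\{X=X_i\}.
\end{equation}
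In particular $m=\tilde\phi/\phi$ is bounded near $r=0$. We show that $m$ is nonincreasing and nonconstant, which contradicts Lemma \ref{lem:KW}.

\emph{Case 1: $\theta=1$ and $q\ge1$.} Let $\Gamma(r)=\int_0^rs^{N-1}W\,ds$, and define $\Gamma_i$ likewise. By Lemma \ref{lem:ratio}(iii), $\Gamma/\Gamma_i$ is strictly decreasing. Therefore
\begin{align*}
\frac{\tilde\phi\,\Gamma'}{\tilde\phi'\,\Gamma}(r)
=\int_0^r\Big(\frac{u(s)}{u(r)}\Big)^{q-1}\frac{d\Gamma(s)}{\Gamma(r)}
&\ge\int_0^r\Big(\frac{u_i(s)}{u_i(r)}\Big)^{q-1}\frac{d\Gamma(s)}{\Gamma(r)}\\
&\ge\int_0^r\Big(\frac{u_i(s)}{u_i(r)}\Big)^{q-1}\frac{d\Gamma_i(s)}{\Gamma_i(r)}
=\frac{\phi_i\,\Gamma_i'}{\phi_i'\,\Gamma_i}(r).
\end{align*}
The second inequality holds because the integrand is nonincreasing and $\Gamma(s)/\Gamma(r)\ge\Gamma_i(s)/\Gamma_i(r)$. Also $\Gamma'/\Gamma\le\Gamma_i'/\Gamma_i$, strictly on a dense open set. Hence $\tilde\phi'/\tilde\phi\le\phi_i'/\phi_i$ for both $i$, strictly on a dense open set. The claim follows from \eqref{eq:glue}.

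\emph{Case 2: $k$ is log-concave.} Consider the $C^1$ functions
\[
F_i:=\log(W/W_i)-\kappa\log(u/u_i).
\]
On $\{X=X_i\}$ the derivative of $F_i$ equals that of $\log(W/W_i)$, which is a strictly decreasing function by Lemma \ref{lem:ratio}(i). Let $\Omega=\{X_1>X_2\}$. By \eqref{eq:glue},
\[
F:=\log(\tilde\phi'/\phi')=F_2+\one_\Omega(F_1-F_2)\qquad\text{a.e.}
\]
At a finite left endpoint of a component of $\Omega$ we have $X_1=X_2$ and $\dot X_1\ge\dot X_2$. By \eqref{eq:ric}, $W_1u_1^{-\kappa}\ge W_2u_2^{-\kappa}$ there, that is, $F_1\le F_2$. At a finite right endpoint $F_1\ge F_2$ in the same way. So for each component $J$, the jumps of $\one_J(F_1-F_2)$ are nonpositive. Summing over the components gives
\[
\dot F\le\one_\Omega\dot F_1+\one_{\R\setminus\Omega}\dot F_2\le0
\]
in distributions. Moreover $F$ is nonconstant on $\Omega$. Thus $\tilde\phi'/\phi'$ is nonincreasing and nonconstant, and so is $m$.
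\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Lemma \ref{lem:cross}, the closed sets $T_\pm=\{\tau:\pm(X_1(\cdot+\tau)-X_2)\ge0\}$ cover $\R$. Since $X_i>0$ and $X_i(-\infty)=0$, all large $\tau$ lie in $T_+$ and all very negative $\tau$ lie in $T_-$. Hence $T_+\cap T_-\ne\emptyset$, and $u_2$ is a constant multiple of a dilate of $u_1$. The constant is $1$ because $2q\ne p$.

For a single profile and $\tau>0$, \eqref{eq:origin} gives $X(t+\tau)>X(t)$ near $t=-\infty$. By Lemma \ref{lem:cross}, $X(\cdot+\tau)\ge X$ everywhere.
\end{proof}

\section{The remaining range \texorpdfstring{$q<1$ and $\sigma>N-2$}{q < 1 and sigma > N-2}}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Let $q<1$ and $\alpha<2$. Then any two profiles for $K_1$ are dilates of each other.
\end{theorem}

In this section $q<1$, $\alpha<2$, and $u$ is a profile for $K_\theta$ with any $\theta\in[0,1]$. Recall that then $0<\kappa<q$ and $\gamma_e<\gamma_*<\gamma_h$.

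\subsection{The shape of a profile}

\begin{lemma}[The tail]\label{lem:tail}
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $w\simeq e^{-\sigma|\cdot|/2}*G$, $X^{p-1}\simeq wv^{-\kappa}$ and $|\dot X|\le C$, with constants depending only on $N,p,\sigma$.
\item We have $u\simeq r^{-\gamma_*}$ for $r\ge1$. The constants are uniform over any family of profiles in which $v\le C$, $v(0)\ge c$, and $v(t)\to0$ uniformly as $t\to+\infty$.
\item As $r\to\infty$, $r^{\gamma_*}u$ has a positive limit, $X\to\gamma_*$, and $r^pWu^{-\kappa}\to h(\gamma_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is Lemma \ref{lem:kernel}(c). That lemma also gives $1\le W(\lambda r)/W(r)\le C\lambda^{-\sigma}$ for $0<\lambda\le1$, and \eqref{eq:Xbound} gives $\lambda^{\gamma_h}\le u(r)/u(\lambda r)\le1$. Hence
\[
\frac{\phi}{\dot\phi}=\int_0^1\lambda^{N-1}\frac{W(\lambda r)}{W(r)}\Big(\frac{u(r)}{u(\lambda r)}\Big)^{1-q}d\lambda\simeq1,
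\]
and the other claims follow from \eqref{eq:ric}.

(b) By \eqref{eq:exp2} we must show $v^\kappa\simeq e^{-\sigma t/2}$ for $t\ge0$. From (a) and $X<\gamma_h$ we get $v^\kappa\ge cw\ge cG(0)e^{-\sigma t/2}$. Also by (a),
\[
-\frac d{dt}u^{\kappa/(p-1)}\le C\big(we^{-\kappa\gamma_et}\big)^{1/(p-1)}.
\]
Integration over $(t,\infty)$ gives $v(t)^\kappa\le C\sup_{s\ge t}w(s)$. Put $\bar G(t)=\sup_{s\ge t}G(s)$ and $y(t)=\int_0^\infty e^{-\sigma s/2}\bar G(t-s)\,ds$. Then $y$ decreases to $0$, and $w\le Cy$ by (a). Hence $v^\kappa\le Cy$ and
\[
\dot y=-\tfrac\sigma2y+\bar G\le-\tfrac\sigma2y+Cy^{q/\kappa}.
\]
Since $q/\kappa>1$, this gives first exponential decay of $y$ and then $y\le Ce^{-\sigma t/2}$.

(c) By (b) and Lemma \ref{lem:kernel}(d), $r^\sigma W$ tends to $m_u:=\int_{\R^N}u^q$. The function $\psi=\log(r^{\gamma_*}u)$ is bounded for $t\ge0$, and $\dot\psi=\gamma_*-X$. Equation \eqref{eq:ric} reads
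\[
-(p-1)X^{p-2}\ddot\psi+h(X)=r^\sigma We^{-\kappa\psi}.
\]
There are $t_j\to\infty$ along which $\psi\to\limsup\psi$, $\dot\psi\to0$ and $\ddot\psi\le o(1)$. Hence $m_ue^{-\kappa\limsup\psi}\ge h(\gamma_*)$. In the same way $m_ue^{-\kappa\liminf\psi}\le h(\gamma_*)$. So $\psi$ converges, and $r^\sigma We^{-\kappa\psi}\to h(\gamma_*)$. Since $\ddot\psi$ is bounded, $\dot\psi\to0$.
\end{proof}

\begin{lemma}[A single bump]\label{lem:bump}
There is $t_*$ such that $X<\gamma_e$ for $t<t_*$ and $X>\gamma_e$ for $t>t_*$.
\end{lemma}

\begin{proof}
Since $X(-\infty)=0$ and $X(+\infty)=\gamma_*>\gamma_e$, the critical points of $G$ form a nonempty compact set. Let $t_0$ be one with the least critical value $G_0$. Then $\{G\ge G_0\}$ is an interval $[t_-,t_+]$ containing $t_0$, with $\dot G>0$ to its left and $\dot G<0$ to its right. We must show that $t_-=t_+$. Suppose that $t_-<t_+$, and write
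\[
G=G_b+b_1+b_2,\qquad G_b=\min\{G,G_0\},\quad b_1=(G-G_0)\one_{[t_-,t_0]},\quad b_2=(G-G_0)\one_{[t_0,t_+]}.
\]
Recall that $\dot k<0$ on $(0,\infty)$. Hence $k*\dot G_b$ is strictly decreasing on $[t_-,t_+]$. Also $k*\dot b_2>0$ on $(-\infty,t_0]$ unless $b_2\equiv0$, and $k*\dot b_1<0$ on $[t_0,\infty)$ unless $b_1\equiv0$. The functions $b_1,b_2$ cannot both vanish: otherwise $w$ would be constant on $[t_-,t_+]$ by \eqref{eq:ric}, whereas $\dot w=k*\dot G_b$.

Suppose first that $(k*\dot G_b)(t_0)\ge0$. We have $v(t_-)=v(t_0)$ and $X(t_0)=\gamma_e$, and $h$ is maximal at $\gamma_e$. Using $\int b_1(k*\dot b_1)=0$ and \eqref{eq:ric}, we get
\[
\int b_1\,(k*\dot G_b+k*\dot b_2)=\int b_1\dot w=-\int_{t_-}^{t_0}w\dot G=q\big(H(t_-)-H(t_0)\big)\le0 .
\]
This forces $b_1\equiv0$. Then $t_-$ is a critical point, $b_2\not\equiv0$, and $\dot w(t_-)>0$. The $C^3$ function $\log(G/G_0)$ is negative to the left of $t_-$ and nonnegative just to its right. Therefore $\dot X(t_-)=0$ and $\ddot X(t_-)\le0$. But differentiating \eqref{eq:ric} at $t_-$ gives $(p-1)X^{p-2}\ddot X=\dot wv^{-\kappa}>0$, a contradiction.

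If $(k*\dot G_b)(t_0)<0$, then $\int b_2\dot w=q(H(t_0)-H(t_+))\ge0$ forces $b_2\equiv0$. Then $t_+$ is a critical point with $\dot w(t_+)<0$, $\dot X(t_+)=0$ and $\ddot X(t_+)\ge0$. This contradicts the same identity.
\end{proof}

\begin{lemma}[The slope in the core]\label{lem:core}
The slope $X$ is strictly increasing on $(-\infty,t_*]$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $t<t'\le t_*$ with $X(t)\ge X(t')$. By \eqref{eq:origin} they form a bounded set. Let $(t_0,t_1)$ be such a pair with $\tau=t_1-t_0$ maximal. Then $t_1<t_*$ by Lemma \ref{lem:bump}, and
\begin{equation}\label{eq:slide}
X(t+\tau)\ge X(t)\quad\text{for }t\le t_*-\tau,\qquad\text{with equality at }t_0 .
\end{equation}
So $X$ and $\dot X$ agree at $t_0$ and $t_1$, while $\ddot X(t_1)\ge\ddot X(t_0)$. The logarithmic derivative of \eqref{eq:ric} gives
\begin{equation}\label{eq:wtouch}
(\dot w/w)(t_1)\ge(\dot w/w)(t_0).
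\end{equation}

Let $G_*(t)=G(\min\{t,t_*\})$ and $w_*=k*G_*$. Both are nondecreasing, and $r^{-q\gamma_e}G_*$ is decreasing. By \eqref{eq:slide} and Lemma \ref{lem:bump}, $G_*(\cdot+\tau)/G_*$ is nonincreasing and nonconstant. Lemma \ref{lem:ratio}(ii) shows that $w_*(\cdot+\tau)/w_*$ is decreasing. Together with Lemma \ref{lem:kernel}(c), this gives
\[
(\dot w_*/w_*)(t_1)\le(\dot w_*/w_*)(t_0),\qquad \dot w_*/w_*<\sigma/2 .
\]
The function $B=G_*-G$ is nonnegative, nonzero and supported in $[t_*,\infty)$. By Lemma \ref{lem:kernel}(b), on $(-\infty,t_*)$ the function $k*B$ is a nonnegative combination of the exponentials $e^{(\sigma/2+2j)t}$. So its logarithmic derivative is nondecreasing and at least $\sigma/2$ there. Consequently $\zeta=(k*B)/w_*\in(0,1)$ satisfies $\dot\zeta>0$ on $(-\infty,t_*)$ and $(\dot\zeta/\zeta)(t_1)\ge(\dot\zeta/\zeta)(t_0)$. Since $w=w_*(1-\zeta)$,
\[
\frac{\dot w}w=\frac{\dot w_*}{w_*}-\frac\zeta{1-\zeta}\,\frac{\dot\zeta}\zeta .
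\]
This is strictly smaller at $t_1$ than at $t_0$, contradicting \eqref{eq:wtouch}.
\end{proof}

\subsection{Radial nondegeneracy}

Here we use the variable $r$. Define
\begin{gather*}
d\nu:=u\,d\phi=r^{N-1}Wu^q\,dr=wG\,dt,\qquad n(r):=\nu((0,r)),\qquad d\mu:=n^{-2}d\nu,\\
Pf(r):=\frac{I(u^qf)(r)}{W(r)}=\int_0^\infty\frac{K_\theta(r,s)}{W(r)W(s)}f(s)\,d\nu(s),\qquad
\eta_f(r):=\int_0^r\big(f(s)-f(r)\big)\,d\nu(s).
\end{gather*}
The measure $\nu$ is finite, $P$ is symmetric with respect to $\nu$, and $P1=1$. By Lemmas \ref{lem:kernel}(d) and \ref{lem:tail}, $P$ is compact on $\cC$ and $f_0\in\cC$. Moreover
\begin{equation}\label{eq:eta0}
\eta_{f_0}>0\quad\text{on }(0,\infty).
\end{equation}
For $r\le e^{t_*}$ this is Lemma \ref{lem:core}. For $r>e^{t_*}$ it follows from $\eta_{f_0}=H-nf_0$, since $H>0$ by \eqref{eq:Xbound} and $f_0<0$.

\begin{lemma}[A positive kernel]\label{lem:M}
There is a symmetric function $M(r,s)$, positive for $r\ne s$, such that
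\[
\eta_{Pf}(r)=\int_0^\infty M(r,s)\,\eta_f(s)\,d\mu(s)\qquad\text{for all }f\in\cC .
\]
\end{lemma}

\begin{proof}
Fix $r$. We have $\eta_{Pf}(r)=\int f\Psi\,d\nu$, where
\[
\Psi(s):=P\one_{(0,r)}(s)-n(r)\frac{K_\theta(r,s)}{W(r)W(s)} .
\]
The function $\Psi$ is bounded near $0$, belongs to $L^1(\nu)$, and has integral zero. Let $\bar f(s)=n(s)^{-1}\int_0^sf\,d\nu$, so that $\eta_f=n(\bar f-f)$. As in the classical isometry associated with Hardy's averaging operator,
\[
(n\bar f\bar\Psi)'=n'\big(f\Psi-(\bar f-f)(\bar\Psi-\Psi)\big).
\]
Integration gives $\int f\Psi\,d\nu=\int\eta_f\eta_\Psi\,d\mu$. So we may take
\[
M(r,s):=\eta_\Psi(s)=\int_0^sP\one_{(0,r)}\,d\nu-n(r)P\one_{(0,s)}(r)-n(s)P\one_{(0,r)}(s)+n(r)n(s)\frac{K_\theta(r,s)}{W(r)W(s)} .
\]
This is symmetric. By Lemmas \ref{lem:ratio}(ii) and \ref{lem:kernel}(b),(c), $\Psi$ is strictly decreasing on $(0,r)$. Hence $M(r,s)>0$ for $s<r$, and by symmetry for $s>r$.
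\end{proof}

Put $a:=(p-1)u^2\phi/|u'|$ and $\chi(r):=1/(1+r)$.

\begin{proposition}\label{prop:nondeg}
Let $f\in\cC\cap C^1((0,\infty))$ and $\delta\in\R$ satisfy
\begin{equation}\label{eq:lin}
-af'(r)=\int_0^r(qPf-\kappa f+\delta\chi)\,d\nu,\qquad af'(r)\to0\quad\text{as }r\to\infty .
\end{equation}
Then $\delta=0$ and $f$ is a multiple of $f_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:ric}, $-af_0'=wG-pH$. The $t$-derivative of this function is $(qPf_0-\kappa f_0)wG$, because $\dot w=qwPf_0$. So $f_0$ solves \eqref{eq:lin} with $\delta=0$. Integrate the derivative of $a(f'f_0-ff_0')$ over $(0,\infty)$. The symmetry of $P$ leaves $\delta\int\chi f_0\,d\nu=0$. Since $\int\chi f_0\,d\nu=-\int H\chi'\,dr>0$, we get $\delta=0$.

Write $\eta=\eta_f$ and $\eta_0=\eta_{f_0}$. Then $\eta'=-nf'$ and $|\eta|\le2\|f\|_\infty n$. Dividing \eqref{eq:lin} by $n$ and differentiating gives
\[
-\big(an^{-2}\eta'\big)'=(q\eta_{Pf}-\kappa\eta)\,n^{-2}n' ,
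\]
and the same holds for $\eta_0$. Hence $\mathcal W:=an^{-2}(\eta\eta_0'-\eta'\eta_0)$ vanishes at $0$ and at $\infty$, and
\[
d\mathcal W=q\,(\eta_0\eta_{Pf}-\eta\,\eta_{Pf_0})\,d\mu .
\]
Suppose that $\eta$ takes both signs, and let $\Omega=\{\eta>0\}$. By \eqref{eq:eta0}, $\mathcal W\le0$ at the left end and $\mathcal W\ge0$ at the right end of each component of $\Omega$. Summing over the components and using Lemma \ref{lem:M}, we obtain
\[
0\le\int_\Omega\int_0^\infty M(r,s)\big(\eta_0(r)\eta(s)-\eta(r)\eta_0(s)\big)\,d\mu(s)\,d\mu(r).
\]
The integral converges absolutely, because $\iint M(r,s)\eta_0(r)|\eta(s)|\,d\mu\,d\mu=\int|\eta|\,\eta_{Pf_0}\,d\mu\le Cn(\infty)$. The contribution of $s\in\Omega$ vanishes by antisymmetry. For $s\notin\Omega$ the integrand is negative, a contradiction.

The same argument applies to $f-cf_0$ for every $c\in\R$, so $\eta/\eta_0$ is a constant $c$. Then $f-cf_0$ is constant. Letting $r\to\infty$ in \eqref{eq:lin} shows that this constant is zero, since $q\ne\kappa$.
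\end{proof}

\subsection{Compactness and continuation}

\begin{lemma}\label{lem:compact}
The set $\mathcal Z$ of all $(\theta,y)\in[0,1]\times\cC$ such that $y(0)=0$ and $(1+r)^{-\gamma_*}e^{y}$ is a profile for $K_\theta$ is compact.
\end{lemma}

\begin{proof}
Take a sequence $(\theta_j,y_j)$ in $\mathcal Z$, with profiles $u_j$. We pass to subsequences freely and assume $\theta_j\to\theta$. In Steps 1 and 2 we dilate each $u_j$ so that $t_*=0$.

\emph{Step 1: uniform decay of $v_j$.} Since $G_j\le G_j(0)$ and $|\dot G_j|\le CG_j$, we have $w_j(0)\simeq G_j(0)$. Lemma \ref{lem:tail}(a) at $t=0$ gives $v_j(0)^{q-\kappa}\simeq1$. So $\log v_j$ is bounded in $C^2_{\rm loc}$, and $v_j\to v$ locally uniformly, with $v$ monotone on each half-line. We claim that $v(\pm\infty)=0$.

Every profile satisfies
\begin{equation}\label{eq:locP}
qH(t)=w(t)G(t)-\int_0^\infty\!\!\int_0^\infty G(t-s)G(t+s')\,|\dot k(s+s')|\,ds\,ds' .
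\end{equation}
To see this, integrate by parts in $qH(t)=\int_{-\infty}^t(k*G)\dot G$ and use that $\dot k$ is odd. If $k$ is unbounded, do this for $\min\{k,L\}$ and let $L\to\infty$. Note that $\int_0^\infty\!\int_0^\infty|\dot k(s+s')|\,ds\,ds'=\frac12\|k\|_1$, and that $k$ and $|\dot k|$ are largest for $\theta=1$.

Suppose $v$ has a limit $c>0$ at one end. Then there are $t_j$ with $v_j(t_j+\cdot)\to c$ in $C^1_{\rm loc}$. In the limit, \eqref{eq:ric} gives $c^ph(\gamma_e)=c^{2q}\|k\|_1$, and \eqref{eq:locP} gives $\frac qpc^ph(\gamma_e)=\frac12c^{2q}\|k\|_1$. This contradicts $2q>p$ and proves the claim. By monotonicity, $v_j(t)\to0$ as $|t|\to\infty$, uniformly in $j$.

\emph{Step 2: a uniform bound.} By Lemma \ref{lem:tail}(b), $u_j\simeq r^{-\gamma_*}$ for $r\ge1$, uniformly in $j$. By Lemma \ref{lem:core}, $\log v_j$ is concave on $(-\infty,0]$. So Step 1 gives $v_j(t)\le Ce^{\epsilon t}$ there, for some $\epsilon>0$. For $t\le0$ and all $s$ we have $v_j(s)\le e^{\gamma_e|t-s|}v_j(t)$. Hence Lemma \ref{lem:tail}(a) and $\kappa\gamma_e=\frac\sigma2-p$ give
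\[
X_j(t)^{p-1}\le C\int_\R e^{-p|t-s|}v_j(s)^{q-\kappa}\,ds\qquad(t\le0).
\]
The right side decays exponentially as $t\to-\infty$, uniformly in $j$. So $\log(u_j(0)/u_j(1))=\int_{-\infty}^0X_j\,dt\le C$. Thus $u_j\simeq(1+r)^{-\gamma_*}$ uniformly. This remains true when we return to the normalization $u_j(0)=1$, and so $(y_j)$ is bounded in $\cC$.

\emph{Step 3: convergence.} By Lemma \ref{lem:kernel}(d), $(1+r)^\sigma W_j$ converges in $\cC$, and the limit is positive on $[0,\infty]$. At a maximum point $r_0\in[0,\infty]$ of $u_j/u_l$ we have $(u_j/u_l)^\kappa\le W_j/W_l$. For $0<r_0<\infty$ this follows from \eqref{eq:ric}, since $X_j=X_l$ and $\dot X_j\ge\dot X_l$ there. For $r_0=0$ it follows from \eqref{eq:origin}, and for $r_0=\infty$ from Lemma \ref{lem:tail}(c). Therefore
\[
\kappa\|y_j-y_l\|_\infty\le\|\log(W_j/W_l)\|_\infty ,
\]
and $(y_j)$ converges in $\cC$. Passing to the limit in $\phi_j=\tilde\phi_j$ shows that the limit belongs to $\mathcal Z$.
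\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
For $(\theta,y,\epsilon)\in[0,1]\times\cC\times\R$ put $u=(1+r)^{-\gamma_*}e^y$ and
\begin{gather*}
\mathcal Tu(r):=\int_r^\infty\Big(s^{1-N}\int_0^se^{\epsilon\chi}\,(I_\theta u^q)\,u^{q-1}\rho^{N-1}d\rho\Big)^{1/(p-1)}ds,\\
\mathcal F(\theta,y,\epsilon):=\big(\log(u/\mathcal Tu),\,y(0)\big).
\end{gather*}
Let $b=\sigma+(q-1)\gamma_*=p+(p-1)\gamma_*$, which is less than $N$. The linear maps
\[
I_\theta:\cC_{q\gamma_*}\to\cC_\sigma,\qquad
F\mapsto r^{-N}\!\int_0^rF\rho^{N-1}d\rho:\ \cC_b\to\cC_b,\qquad
F\mapsto\int_r^\infty s^{\frac1{p-1}}F\,ds:\ \cC_{\frac b{p-1}}\to\cC_{\gamma_*}
\]
are bounded. Each preserves strict positivity on $[0,\infty]$ of the weighted function. Powers and logarithms are smooth on the strictly positive elements of $\cC$. Hence $\mathcal F$ is a $C^1$ map into $\cC\times\R$.

If $\mathcal F=0$, then $u$ is admissible by \eqref{eq:Xbound}, and $\tilde\phi'/\phi'=e^{-\epsilon\chi}$. Lemma \ref{lem:KW} gives $\epsilon=0$. So the zero set of $\mathcal F$ is $\mathcal Z\times\{0\}$. By Lemma \ref{lem:tail}(c), $\mathcal Z$ accounts for every profile with $u(0)=1$.

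At a zero, the derivative of $\mathcal F$ in $(y,\epsilon)$ is
\[
\mathcal L(f,\delta)=\Big(f-\tfrac1{p-1}T\big(qPf+(q-1)f+\delta\chi\big),\ f(0)\Big),
\]
where $T=T_2T_1$, $T_1F=\phi^{-1}\int_0^rF\,d\phi$ and $T_2F=u^{-1}\int_r^\infty F|u'|\,ds$. For $z=TF$, differentiation gives
\begin{equation}\label{eq:T}
-az'=(p-1)u\phi\,(T_1F-z)=(p-1)\int_0^r(F-z)\,d\nu .
\end{equation}
Also $z(\infty)=F(\infty)$, because $\phi(\infty)=\infty$. By \eqref{eq:T}, an element $(f,\delta)$ of the kernel of $\mathcal L$ solves \eqref{eq:lin} with $f(0)=0$. Since $f_0=\gamma_e\ne0$ at $r=0$, Proposition \ref{prop:nondeg} shows that $\mathcal L$ is injective.

Next let $\beta\ge0$, $z=Tf$ and $F=f+\beta z$. By \eqref{eq:T}, $-az'=(p-1)\int_0^r(F-(1+\beta)z)\,d\nu$. We claim that $(1+\beta)z\le F$ at any maximum point $r_0$ of $z$. If $r_0=\infty$, equality holds. If $r_0<\infty$, the integral vanishes at $r_0$, and the opposite inequality would give $z'>0$ just after $r_0$. The same applies to $-z$, so $(1+\beta)\|z\|_\infty\le\|F\|_\infty$ and $\|f\|_\infty\le2\|f+\beta Tf\|_\infty$. By the method of continuity, $1+\beta T$ is invertible for every $\beta\ge0$. Taking $\beta=(1-q)/(p-1)$ and recalling that $P$ is compact, we see that $\mathcal L$ is Fredholm of index zero. So it is invertible.

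By the implicit function theorem, $\mathcal Z$ is near each of its points the graph of a continuous function of $\theta$. Since $\mathcal Z$ is compact, the number of its points over $\theta$ is finite and locally constant on $[0,1]$. At $\theta=0$ this number is at most one, by Lemma \ref{lem:kernel}(a) and Theorem \ref{thm:order}. Hence it is at most one at $\theta=1$.
\end{proof}

\section{The exact far field}\label{sec:far}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A solution exists by Proposition \ref{prop:exist}. By Theorems \ref{thm:reg} and \ref{thm:sym}, every solution is a translate of a profile for $K_1$. This profile is unique up to dilation: by Theorem \ref{thm:order} if $q\ge1$ or $\alpha\ge2$, and by Theorem \ref{thm:hard} otherwise. Let $u=U$ be the profile with $U(0)=1$.

Its slope has a limit $\gamma\in(\gamma_e,\gamma_h]$ at infinity. In the first case this holds because $X$ is nondecreasing and $v(+\infty)=0$. In the second it is Lemma \ref{lem:tail}(c). Thus $u=r^{-\gamma+o(1)}$ and $\phi=r^{N-p-(p-1)\gamma+o(1)}$. By Lemma \ref{lem:kernel}(c),
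\[
W=r^{-b+o(1)},\quad b:=\min\{\sigma,q\gamma-\alpha\},\qquad
r\phi'=r^{d+o(1)},\quad d:=N-b-(q-1)\gamma .
\]
We shall use the identity $\phi^{1/(p-1)}=Xr^{\gamma_h}u$.

If $d<0$, then $\phi$ has a finite positive limit. Hence $\gamma=\gamma_h$ and $r^{\gamma_h}u\to\phi(\infty)^{1/(p-1)}/\gamma_h$. Moreover $-\Lambda\le d<0$. This is alternative (i).

If $d\ge0$, then $\phi=r^{d+o(1)}$, and comparing exponents gives $b=p+\kappa\gamma$. By \eqref{eq:exp}, $b=q\gamma-\alpha$ would force $\gamma=\gamma_e$. Therefore $b=\sigma$ and $q\gamma>N$. It follows that $\kappa(\gamma-\gamma_e)=\sigma/2$, so $\kappa>0$, $\gamma=\gamma_*$ and $\Lambda\le0$ by \eqref{eq:exp2}. By Lemma \ref{lem:kernel}(d), $r^\sigma W\to m_0<\infty$. Hence
\[
\frac d{dr}\big(Xr^{\gamma_h}u\big)^\kappa=\frac\kappa{p-1}\big(Xr^{\gamma_h}\big)^{1-q}r^{N-1}W
=\Big(\frac{\kappa m_0\gamma_*^{1-q}}{p-1}+o(1)\Big)r^{-\Lambda-1}.
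\]
Integration gives (ii) if $\Lambda=0$. If $\Lambda<0$ it gives (iii), because $-\Lambda=\kappa(\gamma_h-\gamma_*)$ and $h(\gamma_*)=(p-1)\gamma_*^{p-1}(\gamma_h-\gamma_*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
By Proposition \ref{prop:exist} and Theorem \ref{thm:main}, $U$ is an extremal. Testing \eqref{eq:main} with $U$ gives $\cD(U)=\|\nabla U\|_p^p$, and hence the value of $\mathcal S$. If $u\ne0$ is any extremal, then so is $|u|$, which therefore has the stated form. Finally $u/|u|$ belongs to $W^{1,p}_{\rm loc}$ and takes only the values $\pm1$, so it is constant.
\end{proof}

\end{document}
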